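# Search and Matching on the Job Ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sorting in the Shimer–Smith model when workers also search on the job, employers counter outside offers, and jobs are scarce. We show that a steady state exists. We then give necessary and sufficient conditions on complementary output for hires and job-to-job moves to be assortative under all type distributions. For increasing output, three functions must be log-supermodular: output, its cross partial, and the marginal product of job type. The marginal product of worker type needs only a truncated form of this property. That requirement weakens as on-the-job search improves, and it disappears when the employed search as well as the unemployed. In particular, Shimer and Smith's conditions remain sufficient. Under our conditions, higher worker types hold stochastically higher jobs. The proofs rest on a mimicking argument in which one worker copies another's entire career.

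## 1 Introduction

When only the unemployed search, there are known conditions under which random search preserves the positive sorting of Becker (1973). Shimer and Smith (2000) require supermodular output, log-supermodular first and cross partial derivatives, and a boundary condition. Quantitative studies of sorting, however, let the employed search too (Lise, Meghir and Robin, 2016; Lopes de Melo, 2018; Lamadon et al., 2024). Workers then climb a job ladder whose order is endogenous: filling a scarce job forgoes the value of the vacancy, and that value depends on whom the vacancy could poach. We know of no theorem that says when this model sorts. This paper provides one, with conditions that are necessary as well as sufficient.

We use the model of Lise, Meghir and Robin (2016), without their shocks to job productivity. Worker $x$ and job $y$ produce $f(x,y)$. Employed workers meet vacancies at a fraction $s\in(0,1]$ of the rate of the unemployed, and the two employers then bid for the worker.

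We answer two questions. Which technologies make mobility assortative? And what does assortative mobility imply for the stock of matches?

**Sorting Conditions.** We apply Shimer and Smith's lattice criterion to the moves that workers accept from each origin, whether unemployment or a current job. Theorem 2 characterizes the technologies for which this criterion holds in every steady state of every population. The conditions allow output that is not monotone. They depend on the search environment only through $s$, because a worker's reservation flow absorbs at most a share $1-s$ of a productivity gain. For example, $f=1+x+x^2+xy$ always sorts if and only if $s\ge 1/2$. CES output always sorts if and only if its elasticity of substitution is at most one.

**Equilibrium Employment.** A steady state exists for every population (Proposition 1). Whenever the matching set is a lattice, the distribution of job types rises with worker type in first-order stochastic dominance (Theorem 1). Log-supermodular output is necessary for this conclusion to hold in all populations. When $s=1$ and output increases in worker type, it is also sufficient (Theorem 3).

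**Related literature.** Our method comes from Bonneton and Sandmann (2026), who study search without job-to-job mobility. Building on Lemma 1 of Shimer and Smith (2000), they bound differences in search values by differences in output. The bound integrates against a measure of mass below one, generated by an auxiliary search process that is slowed by the bargaining weight. They also read sorting from all contours of surplus, where earlier work used only the zero contour. We carry both ideas to the job ladder. Here the auxiliary process is a whole career, and the higher contours govern job-to-job moves. Our single-peakedness proof adapts the Arrow–Pratt comparison used in both papers.

Existing analytical results on sorting with on-the-job search concern other environments. Lentz (2010) and Lindenlaub and Postel-Vinay (2023) introduce the stochastic-dominance criterion that we use, in models where hiring a worker does not use up a scarce job. Gautier, Teulings and van Vuuren (2010) place types symmetrically on a circle, so that all vacancies have the same value. Bartolucci and Monzón (2014) show that search on the match can generate sorting without complementarity.

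The wage protocol is that of Postel-Vinay and Robin (2002) and Cahuc, Postel-Vinay and Robin (2006). The calculations behind Lemma 1 follow the latter paper and Burdett and Mortensen (1998). Log-supermodularity is the sorting condition of Smith (2006) for non-transferable utility. Eeckhout and Kircher (2010), who find an exact condition for directed search, observe that Shimer and Smith's assumptions imply log-supermodularity for increasing output. Without on-the-job search, existence is due to Shimer and Smith (2000) and, for more general meeting technologies, to Lauermann, Nöldeke and Tröger (2020).

### 1.1 A ladder with one rung

A simple case shows how $s$ enters. Let almost all vacancies be of one type $z$, which an unemployed worker meets at rate $m$. The discount rate is $r$, matches dissolve at rate $\delta$, and the worker's bargaining share is $\beta$. Take the flow value $W(y)$ of a vacancy as given. Who accepts a rare offer from type $y$?

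**Result 1.** *An unemployed worker $x$ accepts if and only if*
$$f(x,y)-W(y)\ge k_m\,[f(x,z)-W(z)]^+,\qquad k_m:=\frac{(1-s)\beta m}{r+\delta+\beta m}.$$

*Proof.* Let $U$ be the value of unemployment and $S$ the surplus with $z$. Then $rU=\beta mS^+$ and $(r+\delta)S=f(x,z)-W(z)-rU$. Hence $(1-s)rU=k_m[f(x,z)-W(z)]^+$. A worker in a zero-surplus job still meets $z$ at rate $sm$, and so keeps the flow $s\,rU$. The job must cover only the remainder, $(1-s)rU$. ∎

Among workers who accept $z$, those who accept $y$ form an upper contour set of $f(\cdot,y)-k_mf(\cdot,z)$. For $f=1+x+x^2+xy$, $y=0$ and $z=1$, this function falls and then rises when $1/2<k_m<3/4$. Job $y$ may then hire low and high types but not middle ones. Since $k_m\le 1-s$, this cannot happen if $s\ge1/2$. We will see that the same threshold is exact with many rungs and endogenous vacancy values.

## 2 The Model

Workers and jobs have types $x,y\in[0,1]$. A *population* is a pair of measurable densities $\ell(x)$ and $n(y)$, bounded and bounded away from zero, with arbitrary total masses. Each job employs at most one worker. The parameters $r,\delta,\lambda>0$, $\beta\in(0,1)$ and $s\in(0,1]$ are arbitrary but fixed.

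Output $f$ is measured net of the flow payoffs from being unmatched. Throughout, $f$ is continuous on $[0,1]^2$, and on the open square it is positive and $\mathcal C^3$ with $f_{12}>0$.

A function $F$ is *log-supermodular* if $F(x_1,y_1)F(x_2,y_2)\ge F(x_1,y_2)F(x_2,y_1)$ whenever $x_1<x_2$ and $y_1<y_2$. For derivatives of $f$, this refers to the open square. A function $\varphi$ has a *dip* at $a<b<c$ if $\varphi(b)<\min\{\varphi(a),\varphi(c)\}$. It is *single-peaked* if it has no dip. Proofs not given in the text are in the appendix.

### 2.1 Surplus and Mobility

Let $u(x)$, $v(y)$ and $h(x,y)$ be the densities of unemployed workers, vacancies and matches. An unemployed worker meets vacancies of type $y$ at rate $\lambda v(y)$, and an employed worker at rate $s\lambda v(y)$. Let $U(x)$ and $V(y)$ be the values of being unmatched, and let $S(x,y)$ be match surplus.

An unemployed worker accepts when $S(x,y)\ge0$ and receives a share $\beta$ of the surplus. A worker at $y$ moves to $z$ when $S(x,z)>S(x,y)$. She then receives the old surplus plus a share $\beta$ of the increase. Therefore
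$$rU(x)=\beta\lambda\int S(x,z)^+v(z)\,dz,\tag{1}$$
$$(r+\delta)S(x,y)=f(x,y)-rU(x)-rV(y)+s\beta\lambda\int[S(x,z)-S(x,y)]^+v(z)\,dz,\tag{2}$$
$$rV(y)=(1-\beta)\lambda\int\Big\{u(x)S(x,y)^++s\int[S(x,y)-S(x,z)]^+h(x,z)\,dz\Big\}dx.\tag{3}$$

### 2.2 Stocks and Steady State

*Stocks.* Flows out of and into each type of match balance:
$$h(x,y)\Big[\delta+s\lambda\int_{S(x,z)>S(x,y)}v(z)\,dz\Big]=\mathbf 1\{S(x,y)\ge0\}\,\lambda v(y)\Big[u(x)+s\int_{S(x,z)<S(x,y)}h(x,z)\,dz\Big].\tag{4}$$
Every agent is either matched or unmatched:
$$u(x)+\int h(x,y)\,dy=\ell(x),\qquad v(y)+\int h(x,y)\,dx=n(y).\tag{5}$$
A *steady state* consists of bounded measurable functions $U,V,S$ and $u,v,h\ge0$ that satisfy (1)–(3) everywhere and (4)–(5) almost everywhere.

*Flow surplus.* Surplus is not a separable perturbation of output, but its ordering is represented by one. Define
$$R:=(1-s)rU,\qquad W:=rV,\qquad \sigma(x,y):=f(x,y)-R(x)-W(y).$$
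Let $\nu(dy):=\lambda v(y)\,dy$. Then $N_x(c):=\nu\{z:\sigma(x,z)>c\}$ is the arrival rate of offers above $c$. Set $\omega(x):=\lambda u(x)[\delta+sN_x(0)]$ and $\mu(dx):=\omega(x)\,dx$. Finally, let
$$g(m):=\frac{(1-s)\beta m}{r+\delta+s\beta m},\qquad \gamma(m):=\frac{1-\beta}{(\delta+sm)(r+\delta+s\beta m)}.$$

**Lemma 1 (Flow surplus).** *(a) In every steady state, $S(x,\cdot)$ is a strictly increasing, sign-preserving transformation of $\sigma(x,\cdot)$. Moreover,*
$$R(x)=\int_0^\infty g(N_x(c))\,dc,\qquad W(y)=\int\Gamma_x(\sigma(x,y))\,\mu(dx),\tag{6}$$
*where $\Gamma_x(t):=\int_0^{t^+}\gamma(N_x(c))\,dc$. Almost everywhere,*
$$h(x,y)=\mathbf 1\{\sigma(x,y)\ge0\}\,\frac{\omega(x)\,v(y)}{[\delta+sN_x(\sigma(x,y))]^2}.\tag{7}$$
*(b) Conversely, let $\mu$ and $\nu$ have densities that are bounded and bounded away from zero. Every continuous solution $(R,W)$ of (6) then arises in a steady state of some population.*

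**Proposition 1 (Existence).** *Every population has a steady state.*

## 3 The Geometry of Job Ladders

### 3.1 From One Origin to All Origins

A worker's *origin* $o$ is her current job type, or $\varnothing$ if she is unemployed. Put $S(x,\varnothing):=0$. The moves that are acceptable from $o$ form the set
$$T(o):=\{(x,y):S(x,y)\ge S(x,o)\ge0\}.$$
Thus $T(\varnothing)$ is the usual matching set. A set is a *lattice* if, whenever it contains $(x_1,y_2)$ and $(x_2,y_1)$ with $x_1<x_2$ and $y_1<y_2$, it also contains $(x_1,y_1)$ and $(x_2,y_2)$.

**Definition 1 (L-PAM).** A steady state exhibits *positive assortative matching on the ladder* (L-PAM) if, for every origin $o$, the set $T(o)$ is a lattice whose horizontal and vertical sections are convex.

Without on-the-job search, all moves start from $\varnothing$, and the criterion for that origin is Shimer and Smith's. L-PAM asks the same of the employed: from any job, each worker accepts an interval of jobs, and higher workers accept higher intervals.

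### 3.2 From Lattice to Employment

Empirical work usually measures sorting in the stock of matches. For a worker type with positive employment, let $G(t\mid x):=\int_0^th(x,y)\,dy\big/\int_0^1h(x,y)\,dy$.

**Definition 2 (Stochastic sorting).** A steady state exhibits *stochastic sorting* if, outside a null set of worker types, $G(t\mid x)$ is non-increasing in $x$ for every $t$.

Stochastic sorting makes the Pearson, Spearman and Kendall correlations between matched types non-negative (Lehmann, 1966).

**Theorem 1 (From lattice to employment).** *If $T(\varnothing)$ is a lattice, then stochastic sorting holds. In particular, L-PAM implies stochastic sorting.*

By (7), the employment in a job depends on its rank on the worker's ladder. Complementarity improves the ranks of high jobs as worker type rises. The lattice property ensures that changes in the set of acceptable jobs do not undo this.

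## 4 Equilibrium Matching: Which Technologies Sort?

We can now state the main result.

**Theorem 2 (Sorting on the job ladder).** *L-PAM holds in every steady state of every population if and only if:*

*(i) $f$ is log-supermodular;*

*(ii) $f_{12}$ is log-supermodular;*

*(iii) $f(x,\cdot)-kf(x',\cdot)$ is single-peaked for all $x,x'$ and all $k\in[0,1]$;*

*(iv) $f(\cdot,y)-kf(\cdot,y')$ is single-peaked for all $y,y'$ and all $k\in[0,1-s]$.*

The last two conditions are simpler when output is increasing.

**Corollary 1 (Increasing output).** *Let $f_1,f_2>0$ on the open square. Then (iii) holds if and only if $f_2$ is log-supermodular. Condition (iv) holds if and only if, for all interior $y<y'$,*
$$\min\Big\{\frac{f_1(x,y)}{f_1(x,y')},\,1-s\Big\}\quad\text{is non-increasing in }x.$$

Without the truncation at $1-s$, the last display is log-supermodularity of $f_1$. The set of technologies that sort therefore grows with $s$, and it always contains Shimer and Smith's class.

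**Corollary 2 (Shimer and Smith's conditions).** *Suppose that $f\in\mathcal C^2([0,1]^2)$, that $f_1$, $f_2$ and $f_{12}$ are log-supermodular, and that $f_2(0,y)\le0\le f_2(1,y)$ for all $y$. Then, for every $s$, every steady state exhibits L-PAM and stochastic sorting.*

This covers $f=xy$ and $f=1-(x-y)^2$.

**Example 1 (CES).** Let $f=(x^\varrho+y^\varrho)^{1/\varrho}$ with $0\ne\varrho<1$. The function $x^\varrho+y^\varrho$ is strictly log-submodular. Each of $f,f_1,f_2,f_{12}$ is a power of it times a separable factor. All four exponents are negative if $\varrho<0$, whereas (i) fails if $\varrho>0$. So L-PAM always holds if and only if $\varrho<0$. The Cobb–Douglas limit also satisfies (i)–(iv).

**Example 2 (A threshold in $s$).** Let $f=1+x+x^2+xy$. Here $ff_{12}-f_1f_2=1-x^2\ge0$, $f_{12}=1$ and $f_2=x$, so (i)–(iii) hold. For $y<y'$, the ratio $f_1(x,y)/f_1(x,y')$ increases strictly in $x$. Its infimum over all arguments is $1/2$. So L-PAM always holds if and only if $s\ge1/2$.

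The rest of this section proves sufficiency. Section 5 treats necessity.

### 4.1 Mimicking

Write $|Q|$ for the total mass of a measure $Q$.

**Lemma 2 (Mimicking on the ladder).** *Fix a steady state.*

*(a) For each $x$ there is a measure $Q^X(\cdot\mid x)$, concentrated on $\{z:\sigma(x,z)\ge0\}$ and of mass at most $1-s$, such that for all $x'$*
$$R(x')\ge\int[f(x',z)-W(z)]\,Q^X(dz\mid x),\qquad\text{with equality at }x'=x.\tag{8}$$

*(b) For each $y$ there is a measure $Q^Y(\cdot\mid y)$, concentrated on $\{\xi:\sigma(\xi,y)\ge0\}$ and of mass below one, such that for all $y'$*
$$W(y')-W(y)\ge\int[f(\xi,y')-f(\xi,y)]\,Q^Y(d\xi\mid y),\qquad W(y)\le\int f(\xi,y)\,Q^Y(d\xi\mid y).\tag{9}$$

A worker who bargains is as well off as one who keeps the whole flow $f-W$ but receives offers at a fraction $\beta$ of the true rate. In that auxiliary problem, $x'$ can copy every acceptance and every quit of $x$. Up to the factor $1-s$, the measure $Q^X$ is the discounted share of time this career spends in each job. For a vacancy, a more attractive job both earns more per hire and poaches from more rungs. This makes $\Gamma_x$ convex, and its tangents give (9).

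### 4.2 Single-Peakedness

**Proposition 2 (Single-peakedness).** *In every steady state, (ii) and (iv) imply that $\sigma(\cdot,y)$ is single-peaked for all $y$. Likewise, (ii) and (iii) imply that $\sigma(x,\cdot)$ is single-peaked for all $x$.*

*Proof.* Suppose that $\sigma(\cdot,y)$ has a dip at $x_1<x_2<x_3$. Let $Q=Q^X(\cdot\mid x_2)$ and $k=|Q|\le1-s$. By (8), the continuous function $f(\cdot,y)-\int f(\cdot,z)\,Q(dz)$ has a dip at the same points. We may move $x_1$ and $x_3$ into the interior. If $k=0$, this already contradicts (iv), so let $k>0$.

Put $\Delta^-:=f(x_2,\cdot)-f(x_1,\cdot)$ and $\Delta^+:=f(x_3,\cdot)-f(x_2,\cdot)$. Both are continuous and strictly increasing. By (ii), the ratio of their derivatives,
$$\int_{x_2}^{x_3}f_{12}(\xi,z)\,d\xi\Big/\int_{x_1}^{x_2}f_{12}(\xi,z)\,d\xi,$$
is non-decreasing in $z$. Hence $\Delta^+$ is a convex function of $\Delta^-$. Choose $y'$ with $\int\Delta^-dQ=k\Delta^-(y')$. The dip and Jensen's inequality give
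$$\Delta^-(y)<k\Delta^-(y'),\qquad \Delta^+(y)>\int\Delta^+dQ\ge k\Delta^+(y').$$
So $f(\cdot,y)-kf(\cdot,y')$ has a dip, contrary to (iv). The second claim follows in the same way from (9) and (iii). ∎

### 4.3 The Lattice

Single-peakedness rules out holes but does not orient the matching set. Log-supermodularity does this, with no boundary condition and no assumption that every type has a partner.

**Proposition 3 (Orientation).** *Suppose that (i) holds and that every $\sigma(\cdot,y)$ is single-peaked. If every $\sigma(x,\cdot)$ is also single-peaked, or if $s=1$, then $T(\varnothing)$ is a lattice.*

*Proof.* Reversing both type orders leaves the assumptions unchanged. It therefore suffices to rule out $x<x'$ and $y<y'$ with
$$\sigma(x,y)<0\le\min\{\sigma(x',y),\sigma(x,y')\}.$$
Write $f_0:=f(x,y)$, $Q^X:=Q^X(\cdot\mid x)$ and $Q^Y:=Q^Y(\cdot\mid y)$. Let $Z:=\{z>y:\sigma(x,z)\ge0\}$, which contains $y'$. By single-peakedness, $Q^Y$ is concentrated on types above $x$, and $Q^X$ is concentrated on $Z$. (If $s=1$, then $Q^X=0$.)

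Put $d:=f(x',y)-f_0$ and $e(z):=f(x,z)-f_0$. For $z\in Z$, Lemma 2 and supermodularity give
$$d>R(x')-R(x)\ge\int[f(x',\zeta)-f(x,\zeta)]\,Q^X(d\zeta)\ge|Q^X|\,d,$$
$$e(z)>W(z)-W(y)\ge\int[f(\xi,z)-f(\xi,y)]\,Q^Y(d\xi)\ge|Q^Y|\,e(z).$$
Both masses are below one, so $d>0$ and $e(z)>0$. Thus $f(x',y)f(x,y')>0$, and (i) gives $f_0>0$.

By (i), the first integrand is at least $f(x,\zeta)\,d/f_0$, and the second is at least $f(\xi,y)\,e(z)/f_0$. Substituting, and using the second part of (9), we obtain
$$\int f(x,\zeta)\,Q^X(d\zeta)<f_0,\qquad W(z)\ge W(y)\,\frac{f(x,z)}{f_0}\quad(z\in Z).$$
Consequently,
$$0\le R(x)\le f(x,z)-W(z)\le f(x,z)\,[1-W(y)/f_0]\qquad(z\in Z).$$
Taking $z=y'$ shows that the bracket is non-negative. Integrating the last inequality against $Q^X$ and using the equality in (8) gives $R(x)\le f_0-W(y)$. This contradicts $\sigma(x,y)<0$. ∎

*Proof of Theorem 2, sufficiency.* By Lemma 1, we may replace $S$ by $\sigma$ in the definition of $T(o)$. Propositions 2 and 3 handle $o=\varnothing$.

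Now let $o$ be a job type. The sections of $T(o)$ for fixed $x$ are convex by Proposition 2. For fixed $y$, the section is the intersection of $\{x:\sigma(x,o)\ge0\}$ and $\{x:\sigma(x,y)\ge\sigma(x,o)\}$. The first is an interval by Proposition 2, and the second by supermodularity.

Let $(x_1,y_2),(x_2,y_1)\in T(o)$ with $x_1<x_2$ and $y_1<y_2$. If $y_1\le o$, supermodularity gives
$$\sigma(x_1,y_1)-\sigma(x_1,o)\ge\sigma(x_2,y_1)-\sigma(x_2,o)\ge0.$$
If $o<y_1<y_2$, single-peakedness gives $\sigma(x_1,y_1)\ge\sigma(x_1,o)$. Either way, $(x_1,y_1)\in T(o)$. Reversing both orders gives $(x_2,y_2)\in T(o)$. ∎

## 5 How Sorting Fails

Each condition of Theorem 2 is needed in a different kind of market. The following proposition completes the proof of the theorem.

**Proposition 4 (Necessity).** *If one of (i)–(iv) fails, then some population has a steady state without L-PAM.*

When vacancies are very scarce, only employers are selective, and their hiring standards are ordered by output ratios. This yields (i). When one worker type is abundant, it pins down vacancy values, and the hole of Section 1.1 can open. This yields (iv).

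The other two conditions come from poaching. An abundant job type creates a kink in $\Gamma_x$, since a vacancy gains little from a worker unless it beats that job. A vacancy's value can then track the output of one or two worker types with any weights that sum to less than one. If (iii) or (ii) fails, such weights put a dip in another worker's ladder.

The first of these constructions also restricts stochastic sorting.

**Theorem 3 (Stochastic sorting).** *If stochastic sorting holds in every steady state of every population, then $f$ is log-supermodular. The converse holds when $s=1$ and every $f(\cdot,y)$ is single-peaked, as it is when output increases in worker type.*

## 6 Discussion

Sufficiency holds for every population and every $\lambda$. It therefore also applies when $\lambda$ comes from a matching function or the mass of jobs comes from free entry. If $f_{12}<0$, applying the results to $f(x,1-y)$ characterizes negative sorting.

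The results also show when a fitted model can have a negative correlation between types. In the model studied here, CES output with elasticity at most one rules it out for all type distributions and search frictions. Pair-specific shocks are different: with them, Bonneton and Sandmann (2026) compute negative correlations along a cycle even for $f=xy$.

Some questions remain. For $s<1$, we have a sufficient condition and a necessary condition for stochastic sorting alone, and they do not coincide. We make no claim about uniqueness, about non-stationary equilibria, or about $s>1$.

## References

Bartolucci, C. and I. Monzón (2014). Frictions lead to sorting: A partnership model with on-the-match search. Carlo Alberto Notebook 385.

Becker, G. (1973). A theory of marriage: Part I. *Journal of Political Economy* 81.

Bonneton, N. and C. Sandmann (2026). Search and matching without reciprocity. arXiv:2610.24230.

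Burdett, K. and D. Mortensen (1998). Wage differentials, employer size, and unemployment. *International Economic Review* 39.

Cahuc, P., F. Postel-Vinay and J.-M. Robin (2006). Wage bargaining with on-the-job search: Theory and evidence. *Econometrica* 74.

Eeckhout, J. and P. Kircher (2010). Sorting and decentralized price competition. *Econometrica* 78.

Gautier, P., C. Teulings and A. van Vuuren (2010). On-the-job search, mismatch and efficiency. *Review of Economic Studies* 77.

Lamadon, T., J. Lise, C. Meghir and J.-M. Robin (2024). Labor market matching, wages, and amenities. Working paper.

Lauermann, S., G. Nöldeke and T. Tröger (2020). The balance condition in search-and-matching models. *Econometrica* 88.

Lehmann, E. (1966). Some concepts of dependence. *Annals of Mathematical Statistics* 37.

Lentz, R. (2010). Sorting by search intensity. *Journal of Economic Theory* 145.

Lindenlaub, I. and F. Postel-Vinay (2023). Multidimensional sorting under random search. *Journal of Political Economy* 131.

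Lise, J., C. Meghir and J.-M. Robin (2016). Matching, sorting and wages. *Review of Economic Dynamics* 19.

Lopes de Melo, R. (2018). Firm wage differentials and labor market sorting: Reconciling theory and evidence. *Journal of Political Economy* 126.

Postel-Vinay, F. and J.-M. Robin (2002). Equilibrium wage dispersion with worker and employer heterogeneity. *Econometrica* 70.

Shimer, R. and L. Smith (2000). Assortative matching and search. *Econometrica* 68.

Smith, L. (2006). The marriage model with search frictions. *Journal of Political Economy* 114.

## Appendix A: The Model

Call $x$ *regular* if every level set of $\sigma(x,\cdot)$ is Lebesgue-null. For $x\ne x'$, the difference $\sigma(x',\cdot)-\sigma(x,\cdot)$ is strictly monotone. A level set for $x$ and a level set for $x'$ therefore share at most one point. So, for any measurable $R$ and $W$, all but countably many $x$ are regular.

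Suppose that $x$ is regular and $\nu$ has a density. Then $N_x$ is continuous, and the rank $y\mapsto N_x(\sigma(x,y))$ carries $\nu$ to Lebesgue measure on $[0,|\nu|]$.

**Proof of Lemma 1.** *Step 1 (surplus).* Define
$$\Psi_x(t):=(r+\delta)t+s\beta\int\big\{S(x,z)^+-[S(x,z)-t]^+\big\}\,\nu(dz).$$
By (1) and (2), $\Psi_x(S(x,y))=\sigma(x,y)$. The function $\Psi_x$ is Lipschitz and vanishes at zero. Its right derivative is $r+\delta+s\beta\,\nu\{z:S(x,z)>t\}>0$. This proves the first claim and gives
$$S(x,y)=\int_0^{\sigma(x,y)}\frac{dc}{r+\delta+s\beta N_x(c)}.\tag{A.1}$$
Write (1) as $rU(x)=\beta\int_0^\infty\nu\{z:S(x,z)>t\}\,dt$ and substitute $c=\Psi_x(t)$. This yields the equation for $R$.

*Step 2 (stocks).* Take a regular $x$ for which (4) holds at almost every $y$. For $c\ge0$, let $H_x(c)$ be the integral of $h(x,\cdot)$ over $\{y:0\le\sigma(x,y)\le c\}$. Integrate (4) over this set. Moves within the set cancel, leaving
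$$H_x(c)[\delta+sN_x(c)]=u(x)[N_x(0)-N_x(c)].\tag{A.2}$$
Equivalently, $\lambda[u(x)+sH_x(c)]=\omega(x)/[\delta+sN_x(c)]$. Inserting this in (4) gives (7).

*Step 3 (vacancies).* The term in braces in (3) equals
$$\int_0^{S(x,y)^+}[u(x)+sH_x(\Psi_x(t))]\,dt.$$
Step 2 and the substitution $c=\Psi_x(t)$ yield the equation for $W$.

*Step 4 (converse).* Let $\omega$ and $\lambda v$ be the given densities. Define $S$ by (A.1), $U$ by (1), $V:=W/r$, $u:=\omega/(\lambda[\delta+sN_x(0)])$, and $h$ by (7). The equation for $R$ gives $R=(1-s)rU$. The function $\Psi_x$ inverts the map in (A.1), so (2) holds.

For regular $x$, integrating (7) over ranks gives
$$H_x(c)=\frac{\omega(x)}{\lambda}\int_{N_x(c)}^{N_x(0)}\frac{dm}{(\delta+sm)^2}.$$
This is (A.2), so (4) holds, and Step 3 gives (3). Define $\ell$ and $n$ by (5). They are bounded and bounded away from zero. ∎

System (6) makes sense for arbitrary finite measures $\mu,\nu$, including measures with atoms. Let $\bar f:=\max f$. Let $\mathcal K$ be the set of functions $W:[0,1]\to[0,\bar f]$ such that
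$$|W(y)-W(y')|\le\max_x|f(x,y)-f(x,y')|\qquad\text{for all }y,y'.$$
This set is convex, and it is compact in the uniform norm. From now on, a *solution* of (6) means one with $W\in\mathcal K$.

**Lemma A.1 (Stability).** *For all finite measures $\mu,\nu$, system (6) has a solution, and every solution is continuous. If $(\mu_j,\nu_j)\to(\mu,\nu)$ weakly, then any sequence of corresponding solutions has a subsequence that converges uniformly to a solution at $(\mu,\nu)$.*

*Proof.* Given $W\in\mathcal K$, let $P_x(p):=\nu\{z:f(x,z)-W(z)>p\}$. Define $\hat R(x)$, and then $\hat W(y)$, as the roots of
$$\hat R=\int_{\hat R}^\infty g(P_x(p))\,dp,\qquad \hat W=\int\!\!\int_{\hat R(x)}^{\max\{\hat R(x),\,f(x,y)-\hat W\}}\gamma(P_x(p))\,dp\,\mu(dx).\tag{A.3}$$
Each right side is non-negative, continuous and non-increasing in the unknown, and it vanishes at $\bar f$. So each root is unique and lies in $[0,\bar f]$. If $f(\cdot,y')\le f(\cdot,y)+\varepsilon$ with $\varepsilon\ge0$, monotonicity gives $\hat W(y')\le\hat W(y)+\varepsilon$. Hence $\hat W\in\mathcal K$. The solutions of (6) are the pairs $(\hat R,W)$ with $\hat W=W$.

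Let $W_j\to W$ uniformly, $(\mu_j,\nu_j)\to(\mu,\nu)$ weakly, and $x_j\to x$. Then $P_{j,x_j}(p)\to P_x(p)$ for all but countably many $p$. By dominated convergence, the first right side in (A.3) converges at each value of the unknown. Hence $\hat R_j(x_j)\to\hat R(x)$. So $\hat R$ is continuous, and $\hat R_j\to\hat R$ uniformly.

For the same reason, the inner integral in the second equation converges uniformly in $x$ to a continuous limit. Thus $\hat W_j\to\hat W$ pointwise, and by equicontinuity uniformly. Schauder's theorem now gives a solution. Compactness of $\mathcal K$ gives the last claim. ∎

**Proof of Proposition 1.** Give $\mathcal V:=\{v:0\le v\le n\}$ the weak topology of $L^2$, under which it is convex, compact and metrizable. For $(W,v)\in\mathcal K\times\mathcal V$, let $\nu=\lambda v\,dy$. Take $R=\hat R$ from (A.3), and form $\sigma$ and $N_x$. Set
$$\omega(x):=\lambda\delta\ell(x)\,\frac{\delta+sN_x(0)}{\delta+N_x(0)},\qquad \hat v(y):=n(y)\Big/\Big(1+\int\frac{\mathbf 1\{\sigma(x,y)\ge0\}\,\omega(x)}{[\delta+sN_x(\sigma(x,y))]^2}\,dx\Big).$$
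Take $\hat W$ from (A.3) with $\mu=\omega\,dx$.

The map $(W,v)\mapsto(\hat W,\hat v)$ is continuous. Indeed, if $(W_j,v_j)\to(W,v)$, then $\sigma_j\to\sigma$ uniformly by the preceding proof. Let $x$ be regular for $\sigma$. Then $N_x$ is continuous, so the monotone functions $N_{j,x}$ converge to it uniformly. Also, $\sigma(x,y)\ne0$ for almost every $y$. Hence $\omega_j$ and the integrand above converge almost everywhere, and they are uniformly bounded. It follows that $\mu_j\to\mu$, $\hat W_j\to\hat W$ and $\hat v_j\to\hat v$.

The Schauder–Tychonoff theorem gives a fixed point. There, $v$ and $\omega$ are bounded and bounded away from zero, so Step 4 above produces a steady state. Its job density is $n$ because $v=\hat v$. By (A.2), its worker density is $u(x)[1+N_x(0)/\delta]=\ell(x)$ almost everywhere. ∎

## Appendix B: The Geometry of Job Ladders

**Proof of Theorem 1.** Take regular types $x_1<x_2$ that have positive employment and satisfy (7) for almost every $y$. Let
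$$M_i:=\{y:\sigma(x_i,y)\ge0\},\qquad B_i(m):=\{y:N_{x_i}(\sigma(x_i,y))\le m\}.$$
So $B_i(m)$ consists of the best jobs for $x_i$, and it has $\nu$-mass $\min\{m,|\nu|\}$. The sets $M_i$ and $B_i(m)$ are nested, because both are upper contour sets of $\sigma(x_i,\cdot)$. By (7), the employment of $x_i$ in a set $A$ is proportional to
$$E_i(A):=\int_{A\cap M_i}\frac{\nu(dy)}{[\delta+sN_{x_i}(\sigma(x_i,y))]^2}=\int_0^\infty\frac{2s\,\min\{\nu(A\cap B_i(m)),\,\nu(A\cap M_i)\}}{(\delta+sm)^3}\,dm.$$
Fix $t$, and put $A^-:=[0,t]$ and $A^+:=(t,1]$. If $E_1(A^+)=0$ or $E_2(A^-)=0$, then $G(t\mid x_2)\le G(t\mid x_1)$. So suppose that both are positive.

*Acceptance.* Type $x_1$ accepts some job in $A^+$, and $x_2$ accepts some job in $A^-$. The lattice property then gives $A^+\cap M_1\subseteq M_2$ and $A^-\cap M_2\subseteq M_1$.

*Ranks.* Let $y\in B_1(m)\setminus B_2(m)$ and $y'\in B_2(m)\setminus B_1(m)$. Then $x_1$ strictly prefers $y$ to $y'$, and $x_2$ strictly prefers $y'$ to $y$. Supermodularity gives $y<y'$. The two set differences have equal $\nu$-mass, so
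$$\nu(A^+\cap B_2(m))\ge\nu(A^+\cap B_1(m)),\qquad \nu(A^-\cap B_2(m))\le\nu(A^-\cap B_1(m)).$$

Together these facts give $E_2(A^+)\ge E_1(A^+)$ and $E_2(A^-)\le E_1(A^-)$. Hence $G(t\mid x_2)\le G(t\mid x_1)$. ∎

## Appendix C: Which Technologies Sort?

**Proof of Lemma 2.** (a) Let $Z_t$ be the Markov jump process that starts at $\varnothing$ and moves as follows.

- From $\varnothing$, it jumps to $dz$ at rate $\beta\,\mathbf 1\{S(x,z)\ge0\}\,\nu(dz)$.
- From $y$, it jumps to $\varnothing$ at rate $\delta$.
- From $y$, it jumps to $dz$ at rate $s\beta\,\mathbf 1\{S(x,z)>S(x,y)\}\,\nu(dz)$.

Let $\mathcal L$ be its generator. Fix $x'$, and put $J(o):=U(x')+S(x',o)$. Let $\phi(\varnothing):=0$ and $\phi(y):=f(x',y)-W(y)$. In (1) and (2) for type $x'$, replace each positive part by its argument times the corresponding indicator for type $x$. This gives $rJ\ge\phi+\mathcal LJ$, with equality when $x'=x$. Since $J$ and the jump rates are bounded, Dynkin's formula yields
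$$U(x')=\mathbb E\int_0^\infty e^{-rt}(rJ-\mathcal LJ)(Z_t)\,dt\ge\mathbb E\int_0^\infty e^{-rt}\phi(Z_t)\,dt,$$
again with equality when $x'=x$. For $A\subseteq[0,1]$, set
$$Q^X(A\mid x):=(1-s)\,r\int_0^\infty e^{-rt}\Pr[Z_t\in A]\,dt.$$
This measure satisfies (8) and has mass at most $1-s$. The process visits only jobs that $x$ accepts.

(b) Both $\gamma$ and $N_\xi$ are non-increasing, so $\Gamma_\xi$ is convex. A subgradient at $\sigma(\xi,y)$ is
$$a(\xi):=\mathbf 1\{\sigma(\xi,y)>0\}\,\gamma\big(N_\xi(\sigma(\xi,y))\big).$$
By (6),
$$W(y')-W(y)\ge\int a(\xi)\,[f(\xi,y')-f(\xi,y)-W(y')+W(y)]\,\mu(d\xi).$$
Since $\Gamma_\xi(0)=0$ and $R\ge0$, we also have $W(y)\le\int a(\xi)[f(\xi,y)-W(y)]\,\mu(d\xi)$. Rearranging both inequalities gives (9), with $Q^Y(d\xi\mid y):=a(\xi)\,\mu(d\xi)\big/\big(1+\int a\,d\mu\big)$. ∎

A dip survives small changes in the types and in $k$. It therefore suffices to check (iii) and (iv) at interior types. A differentiable function has a dip if and only if its derivative is negative at some point and positive at a later one.

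**Proof of Corollary 1.** If $y\ge y'$, then $f(\cdot,y)-kf(\cdot,y')$ is non-decreasing. If $y<y'$, its derivative has the sign of $\theta(x)-k$, where $\theta:=f_1(\cdot,y)/f_1(\cdot,y')\in(0,1)$. So (iv) fails exactly when $\theta(x)<k<\theta(x')$ for some $y<y'$, $x<x'$ and $k\le1-s$. This is the negation of the stated condition. Interchanging the two sides and replacing $1-s$ by $1$ gives the claim for (iii). ∎

**Proof of Corollary 2.** Let $y_2\downarrow y_1$ in the cross-product inequality for $f_1$. This shows that $f_1/f_{12}$ is non-increasing in $x$.

*Condition (i).* Fix an interior $(x,y)$, and choose $x_0$ with $f_2(x_0,y)=0$. Integrating between $x_0$ and $x$ gives
$$f(x,y)\ge\int_{x_0}^xf_1(\xi,y)\,d\xi\ge\frac{f_1(x,y)}{f_{12}(x,y)}\int_{x_0}^xf_{12}(\xi,y)\,d\xi=\frac{f_1(x,y)f_2(x,y)}{f_{12}(x,y)}.$$
This is log-supermodularity of $f$.

*Conditions (iii) and (iv).* Suppose that $f(\cdot,y)-kf(\cdot,y')$ has a dip, with $k\in[0,1)$. Then there are $\xi_1<\xi_2$ such that the increasing functions $p_i:=f_1(\xi_i,\cdot)$ satisfy
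$$p_1(y)<kp_1(y'),\qquad p_2(y)>kp_2(y').$$
If $y'\ge y$, the second inequality gives $p_2(y)>0$. Monotonicity of $f_1/f_{12}$ then gives $p_1(y)>0$. All four values are thus positive, and $p_1(y)/p_1(y')<k<p_2(y)/p_2(y')$.

If $y'<y$, the first inequality gives $p_1(y)<0$, and hence $p_2(y)<0$. All four values are thus negative, and $p_1(y)/p_1(y')>k>p_2(y)/p_2(y')$.

Both cases contradict log-supermodularity of $f_1$. This proves (iv), and the argument for (iii) is symmetric. Theorems 1 and 2 now apply. ∎

## Appendix D: How Sorting Fails

Each of the following patterns violates L-PAM. In (F1), $x_1<x_2$ and $y_1<y_2$. In (F2) and (F3), the second type lies strictly between the first and the third.

- (F1) $\min\{\sigma(x_1,y_2),\sigma(x_2,y_1)\}>0>\min\{\sigma(x_1,y_1),\sigma(x_2,y_2)\}$.
- (F2) $\min\{\sigma(x_1,y),\sigma(x_3,y)\}>0>\sigma(x_2,y)$.
- (F3) $\min\{\sigma(x,y_1),\sigma(x,y_3)\}>\max\{\sigma(x,y_2),0\}$.

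Under (F1), $T(\varnothing)$ is not a lattice. Under (F2), it has a non-convex section. Under (F3), $T(o)$ has a non-convex section, where $o$ is the worse of $y_1$ and $y_3$ for $x$.

**Proof of Proposition 4.** It suffices to find finite measures $\mu,\nu$ at which every solution of (6) displays one of these patterns. To see this, approximate them weakly by measures with positive continuous densities. By Lemma A.1, the strict inequalities persist for a solution at some approximating pair. Lemma 1(b) turns that solution into a steady state.

Write $\mathbf e_z$ for the unit mass at $z$. If $\nu=m\mathbf e_z$, then (6) gives
$$R(x)=k_m[f(x,z)-W(z)]^+,\qquad t_x:=\sigma(x,z)^+=(1-k_m)[f(x,z)-W(z)]^+,$$
$$\Gamma_x(t)=\gamma(m)\min\{t^+,t_x\}+\gamma(0)(t-t_x)^+.$$
Here $k_m=g(m)/(1+g(m))$ is as in Result 1. As $m$ runs from $0$ to $\infty$, $k_m$ runs from $0$ to $1-s$, and $\gamma(m)$ tends to $0$. The limits below are uniform over solutions.

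*Step 1: (i) fails.* There are interior $x_1<x_2$ and $y_1<y_2$ such that $\theta:=f(x_1,\cdot)/f(x_2,\cdot)$ satisfies $\theta(y_1)<\theta(y_2)$. Choose $\kappa\ne1$ strictly between these two values.

Take $\nu=0$ and $\mu=\frac{k}{(1-k)\gamma(0)}\mathbf e_{\hat x}$, where $k\in(0,1)$. The only solution is $R=0$ and $W=kf(\hat x,\cdot)$. If $\kappa<1$, let $\hat x=x_2$ and $k=\kappa$. If $\kappa>1$, let $\hat x=x_1$ and $k=1/\kappa$. In both cases (F1) holds.

*Claim (choosing three types).* Let $y\ne y'$ and $k\ge0$, and suppose that $\varphi:=f(\cdot,y)-kf(\cdot,y')$ has a dip. Then there are interior types, with $x_2$ strictly between $x_1$ and $x_3$, such that
$$\varphi(x_2)<\varphi(x_1)<\varphi(x_3),\qquad f(x_1,y)<f(x_3,y).$$

*Proof of the claim.* Let the dip be at $a<b<c$, and choose $t$ strictly between $\varphi(b)$ and $\min\{\varphi(a),\varphi(c)\}$. Let $(a',c')$ be the component of $\{\varphi<t\}$ that contains $b$. Then $\varphi(a')=\varphi(c')=t$.

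If $k>0$, then $f(a',y)\ne f(c',y)$. Otherwise $f(a',y')=f(c',y')$ as well, contrary to $f_{12}>0$. Let $x_3$ be the endpoint with the larger $f(\cdot,y)$, or either endpoint if $k=0$. Take $x_2=b$, and take $x_1\in(a',c')$ close to the other endpoint. ◇

*Step 2: (iv) fails.* We may take $y\ne y'$ interior and $k=k_m$ for some $m\ge0$. Choose $x_1,x_2,x_3$ by the claim. Let $\nu=m\mathbf e_{y'}$ and $\mu=a\,\mathbf e_{x_1}$, and let $a\to\infty$.

For every $z$, we have $\bar f\ge W(z)\ge a\gamma(m)\,\sigma(x_1,z)^+$. Hence $\sigma(x_1,\cdot)^+\to0$ and $R(x_1)=g(m)\sigma(x_1,y')^+\to0$. Let $z\in\{y,y'\}$. If $\sigma(x_1,z)\le0$, then $W(z)=0$ and $f(x_1,z)\le R(x_1)$, which is false for large $a$. Thus $\sigma(x_1,z)>0$ for large $a$, and $W(z)\to f(x_1,z)$. Consequently,
$$\sigma(x,y)\to\min\{f(x,y)-f(x_1,y),\ \varphi(x)-\varphi(x_1)\}.$$
The limit is negative at $x_2$ and positive at $x_3$. So (F2) holds for large $a$.

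*Step 3: (iii) fails.* We may take $x\ne x'$ interior and $k\in(0,1)$ such that $\varphi:=f(x,\cdot)-kf(x',\cdot)$ has a dip. Choose $y_1,y_2,y_3$ by the claim, with the two sides interchanged. Let $\nu=m\mathbf e_{y_1}$ and $\mu=\frac{k}{(1-k)\gamma(0)}\mathbf e_{x'}$, and let $m\to\infty$.

Since $\gamma(m)\to0$, we have $W(y_1)\to0$. Hence $\sigma(x,y_1)$ and $\sigma(x',y_1)$ are eventually positive. The equation for $W$ becomes
$$W(y)=\tfrac{k}{1-k}\,[f(x',y)-f(x',y_1)-W(y)]^++o(1).$$
So $W(y)\to k[f(x',y)-f(x',y_1)]^+$, and
$$\sigma(x,y)-\sigma(x,y_1)\to\min\{f(x,y)-f(x,y_1),\ \varphi(y)-\varphi(y_1)\}.$$
The limit is negative at $y_2$ and positive at $y_3$. So (F3) holds for large $m$.

*Step 4: (ii) fails.* By Step 2 we may assume (iv), so that every $f(\cdot,y)$ is single-peaked.

At some interior $y_0$, the ratio $f_{122}/f_{12}$ fails to be non-decreasing in $x$. This ratio is the slope of $f_{22}(\cdot,y_0)$ as a function of $f_2(\cdot,y_0)$, so that function is not convex. Hence there are interior $x_1<x_2<x_3$ and weights $q_1,q_3>0$ summing to one such that, at $y_0$,
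$$f_2(x_2,\cdot)=q_1f_2(x_1,\cdot)+q_3f_2(x_3,\cdot),\qquad f_{22}(x_2,\cdot)>q_1f_{22}(x_1,\cdot)+q_3f_{22}(x_3,\cdot).$$
Since $f_2(x_1,y_0)\ne f_2(x_3,y_0)$, we can perturb the weights so that both relations persist and $q_1+q_3<1$.

Put $w:=q_1f(x_1,\cdot)+q_3f(x_3,\cdot)$ and $\varphi_i:=f(x_i,\cdot)-w$. Then
$$\varphi_1'(y_0)<0=\varphi_2'(y_0)<\varphi_3'(y_0),\qquad\varphi_2''(y_0)>0.$$
Reversing both orders if necessary, assume $f(x_1,y_0)\le f(x_3,y_0)$. Single-peakedness then gives $f(x_1,y_0)\le f(x_2,y_0)$.

Let $a_i:=q_i/(1-q_1-q_3)$ and $z:=y_0-\varepsilon$. Take
$$\nu=m\mathbf e_z,\qquad\mu=\frac{a_1}{\gamma(m)}\mathbf e_{x_1}+\frac{a_3}{\gamma(0)}\mathbf e_{x_3}.$$
The equation for $W$ at $z$ gives
$$W(z)=a_1t_{x_1}+a_3\frac{\gamma(m)}{\gamma(0)}t_{x_3},\qquad\text{so}\qquad W(z)\le\frac{a_1}{1+a_1}f(x_1,z)+a_3\bar f\,\frac{\gamma(m)}{\gamma(0)}.$$
Fix $m$ large. Since $1-k_m\ge s$, there is $c>0$ such that $\sigma(x_i,z)\ge c$ for $i=1,2,3$, for all small $\varepsilon$ and all solutions.

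Now take $\varepsilon$ so small that, on $I:=[y_0-\varepsilon,y_0+\varepsilon]$, the following hold:

- $\varphi_1$ decreases and $\varphi_3$ increases;
- $\varphi_2$ has a strict minimum at $y_0$;
- each $\varphi_i$ varies by less than $c$.

We claim that $W(y)=W(z)+w(y)-w(z)$ on $I$. With this candidate value, $\sigma(x_i,y)=\sigma(x_i,z)+\varphi_i(y)-\varphi_i(z)$. So $x_1$ lies between zero and the kink of $\Gamma_{x_1}$, while $x_3$ lies at or above the kink of $\Gamma_{x_3}$. The right side of the equation for $W(y)$ therefore equals
$$W(z)+a_1[\varphi_1(y)-\varphi_1(z)]+a_3[\varphi_3(y)-\varphi_3(z)].$$
This is the candidate, because $a_1\varphi_1+a_3\varphi_3=w$. The root in (A.3) is unique, which proves the claim.

Hence $\sigma(x_2,\cdot)$ is positive on $I$ and has a strict minimum at $y_0$. So (F3) holds. ∎

**Proof of Theorem 3.** Suppose that (i) fails, and take $\mu$ and the types of Step 1. Let $\mu_j\to\mu$ have positive continuous densities. Let $\nu_j:=\bar\nu_j/j$, where the probability measures $\bar\nu_j$ have positive continuous densities and converge weakly to $\frac12(\mathbf e_{y_1}+\mathbf e_{y_2})$.

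By Lemma A.1, the solutions converge uniformly to the unique solution of Step 1. The strict signs in (F1) therefore persist on fixed neighborhoods of the types. The denominator in (7) tends uniformly to $\delta^2$. Fix $t\in(y_1,y_2)$. The following limits are uniform over almost all $x$ in those neighborhoods.

- If $\sigma(x_1,y_1)<0$, then $G_j(t\mid x)\to0$ near $x_1$, while $\liminf G_j(t\mid x)\ge1/2$ near $x_2$.
- If $\sigma(x_2,y_2)<0$, then $G_j(t\mid x)\to1$ near $x_2$, while $\limsup G_j(t\mid x)\le1/2$ near $x_1$.

Either way, stochastic sorting fails for large $j$.

Conversely, let $s=1$. Then $R=0$, so $\sigma(\cdot,y)=f(\cdot,y)-W(y)$ is single-peaked. If $f$ is log-supermodular, Proposition 3 shows that $T(\varnothing)$ is a lattice. Theorem 1 then gives stochastic sorting. ∎
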